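\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact saturation field and magnetization of non-integrable one-dimensional Bose-Fermi mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the approach to full polarization in a 1D mixture of polarized fermions and bosons of equal mass, with boson-fermion repulsion $c$ and an independent boson-boson repulsion $u$. The Bethe ansatz solves this model only for $u=c$ and $u=\infty$. We prove a lower bound on the groundstate energy for all $u\ge c/2$, all particle numbers and all interaction strengths $\gamma=c/n$, where $n$ is the total density. Throughout this range the mixture saturates continuously at the field $H_c^M=(n^2/\pi)[(\gamma^2+4\pi^2)\arctan(2\pi/\gamma)-2\pi\gamma]$, whatever the value of $u$, and no cluster of bosons binds in the Fermi sea. The constant $1/2$ cannot be lowered. At fixed density the magnetization is linear below $H_c^M$, with the $u$-independent slope $[32n\arctan^2(2\pi/\gamma)]^{-1}$. At fixed fermion chemical potential the boson density follows a square-root law for $u>c/2$, and we obtain its exact amplitude for $u\ge c$.
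\end{abstract}

\maketitle

\section{Introduction}

Experiments with ultracold atoms have mapped the phases of spin-imbalanced one-dimensional (1D) Fermi gases \cite{Liao} and measured the energy of a single impurity in a 1D Fermi sea \cite{Wenz}. Work on 3D Bose-Fermi mixtures has revealed phase separation \cite{Lous} and an attraction between bosons mediated by the fermions \cite{DeSalvo}. In such mixtures the boson-fermion coupling $c$ and the boson-boson coupling $u$ are in general different.

Exact results in 1D have been confined to two values of $u$. The case $u=c$ is the Lai-Yang mixture \cite{LY}, and $u=\infty$ is equivalent to the two-component Fermi gas of Yang and Gaudin \cite{Yang,Gaudin}. Guan, Batchelor and Lee \cite{GBL} analyzed both models in a magnetic field at strong coupling $\gamma=c/n\gg1$. They found the critical fields $H_c^M\approx16E_F/\gamma$ for the mixture and $H_c^F\approx8E_F/\gamma$ for the fermions, with $E_F=\pi^2n^2/3$, and a square-root magnetization below saturation. The phase boundaries and thermodynamics at $u=c$ are now known for all $\gamma$ \cite{Yin,PK}, and much is known about the groundstate \cite{ID,CPR}. For both integrable models the saturation field is fixed by McGuire's one-impurity energy \cite{McGuire}.

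For other $u$ the one-impurity energy need not determine the transition, because the mediated attraction may bind the bosons or make them enter at finite density. This question has been studied by mean-field theory \cite{Das,He}, bosonization \cite{CH} and effective two-impurity Hamiltonians \cite{Huber}. To first order in $1/\gamma$ the mixture becomes an XXZ chain, which demixes for $u<c/2$ \cite{Hu,Deuretzbacher}. Rigorous reductions of 1D Fermi gases to spin chains likewise concern the dilute limit \cite{ARS}. We know of no earlier exact determination of the saturation field at finite $\gamma$ away from the two integrable cases.

In this paper we determine it for all $u\ge c/2$ and all $\gamma$. The main step is the inequality
\begin{equation}
E_u(N,M,L)\ge\sum_{l=1}^Nk_l^2,\qquad k_lL+2M\arctan(2k_l/c)=\pi l,
\label{main}
\end{equation}
for the groundstate energy of $M$ bosons and $N-M$ fermions in a box of length $L$. Together with the integrable cases, it fixes the energy through second order in the boson density for $u\ge c/2$, and through third order for $u\ge c$. The coefficients are those of the integrable models. What is new is that they remain exact on a half-line of non-integrable couplings.

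The proof of (\ref{main}) uses a determinant which extends the known one-impurity wavefunction \cite{Edwards,CZ}. It is not an eigenfunction, but we show that it is a positive supersolution in the sense of Barta \cite{Barta}. For this we insert an interval at the position of each boson and adapt the classical iteration proof of Sturm's oscillation theorem \cite{Sturm}. Intervals inserted between neighboring particles are also used in Ref.~\cite{ARS} to bound the energy of a one-component gas with contact interactions.

Section \ref{Ham} introduces the model and the determinant. Section \ref{Fermi} obtains an upper bound on the energy from the two-component Fermi gas. The lower bounds and the magnetic properties of the mixture are derived in section \ref{Mix}, and section \ref{Con} summarizes the results and what remains open.

\section{The Hamiltonian}
\label{Ham}

We take $N-M$ polarized fermions at positions $x_i$ and $M$ bosons at positions $y_r$, between hard walls at $0$ and $L$. With $\hbar=2m=1$ and $c,u>0$,
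\begin{equation}
{\cal H}=-\sum_i\partial_{x_i}^2-\sum_r\partial_{y_r}^2+2c\sum_{i,r}\delta(x_i-y_r)+2u\sum_{r<s}\delta(y_r-y_s)-\frac H2(N-M).
\end{equation}
The mixture of Ref.~\cite{GBL} is the case $u=c$. We write $n=N/L$, $n_b=M/L$, $k_F=\pi n$ and $m^z=(n-n_b)/2$. The energy $E_u$ does not include the Zeeman term.

A wavefunction is determined by its restriction to the region $\Omega$ where the $x_i$ are increasing and the $y_r$ are increasing. It vanishes at the walls and at $x_i=x_{i+1}$, and its energy is
\begin{equation}
q(\psi,\psi)=\int_\Omega|\nabla\psi|^2+2c\sum_{i,r}\int_{x_i=y_r}|\psi|^2+u\sum_r\int_{y_r=y_{r+1}}|\psi|^2,
\label{form}
\end{equation}
with the contact integrals taken over the $N-1$ free coordinates. Thus $E_u$ is nondecreasing and concave in $u$. The fermions may be replaced by impenetrable bosons \cite{Girardeau}, and for $u=\infty$ the bosons may be replaced by spin-down fermions. By the usual argument of joining boxes \cite{Robinson}, $e_u(n,n_b)=\lim E_u/L$ exists and is convex.

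We call a region in which all $N$ coordinates have a fixed order a sector. Eigenfunctions solve the free equation in each sector and satisfy
\begin{eqnarray}
(\partial_{x_i}-\partial_{y_r})\psi\big|_{x_i=y_r-0}^{x_i=y_r+0}&=&2c\psi,\label{BF}\\
(\partial_{y_{r+1}}-\partial_{y_r})\psi&=&u\psi\quad\mbox{at }y_{r+1}=y_r.\label{BB}
\end{eqnarray}

Put $a=c/2$, $h=4/c$, $\theta(k)=2\arctan(k/a)$ and $t(k)={\rm e}^{{\rm i}\theta(k)}=(a+{\rm i}k)/(a-{\rm i}k)$. For real $k_1,\ldots,k_N$ and $\lambda_1,\ldots,\lambda_M$ define column vectors by
\begin{equation}
v_r(z)_l={\rm e}^{{\rm i}k_lz}\prod_{s\le r}t(k_l-\lambda_s),\qquad \eta_r=\tfrac12(v_{r-1}+v_r).
\end{equation}
The identity $(t-1)/h={\rm i}k(t+1)/2$ gives
\begin{equation}
\eta_r'=(v_r-v_{r-1})/h+{\rm i}\lambda_r\eta_r.
\label{key}
\end{equation}
Assign the column $v_r(x)$ to a fermion with $r$ bosons on its left, and the column $\eta_r(y_r)$ to the $r$th boson. Let $D_\lambda$ be the determinant of these columns, arranged in order of position. It solves the free equation with energy $\sum k_l^2$ and vanishes when two fermions meet.

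We use $\wedge$ to display two adjacent columns, the others being fixed. When a fermion meets boson $r$, the limit of $D_\lambda$ from either side is $\frac12v_{r-1}\wedge v_r$. The jump in (\ref{BF}) is
\[
(\eta_r\wedge v_r'-\eta_r'\wedge v_r)-(v_{r-1}'\wedge\eta_r-v_{r-1}\wedge\eta_r')=4\eta_r\wedge\eta_r'=\frac4h\,v_{r-1}\wedge v_r=2cD_\lambda .
\]
Hence $D_\lambda$ satisfies (\ref{BF}) for any $\lambda$. When bosons $r$ and $r+1$ meet, write $[ij]=v_{r-1+i}\wedge v_{r-1+j}$ and $d=\lambda_{r+1}-\lambda_r$. Then (\ref{key}) gives
\begin{equation}
D_\lambda=\tfrac14\left([01]+[02]+[12]\right),\qquad
(\partial_{y_{r+1}}-\partial_{y_r})D_\lambda=[02]/h+{\rm i}dD_\lambda.
\label{cusp}
\end{equation}

We now recall the two Bethe ansatz solutions \cite{LY,Yang,Gaudin,ID} in this notation. Label them $\sigma=0$ for $u=c$ and $\sigma=1$ for $u=\infty$. They are the sums over permutations $R$
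\begin{equation}
\Psi=\sum_RA(\lambda_R)D_{\lambda_R},\qquad
A(\lambda)=\prod_{r<s}(\lambda_s-\lambda_r)\left[c-{\rm i}(\lambda_s-\lambda_r)\right]^\sigma .
\label{Psi}
\end{equation}
To check (\ref{BB}), let $\zeta_l=(v_{r-1})_l/\{[a-{\rm i}(k_l-\lambda_r)][a-{\rm i}(k_l-\lambda_{r+1})]\}$. Then $\eta_r=a(a+{\rm i}\lambda_{r+1}-\partial)\zeta$ and $\eta_{r+1}=a(a-{\rm i}\lambda_r+\partial)\zeta$. At contact, therefore, $D_\lambda=(c+{\rm i}d)Z$ with $Z=a^2\zeta\wedge\zeta'$, and
\[
(\partial_{y_{r+1}}-\partial_{y_r}-c)D_\lambda=[02]/h-(c^2+d^2)Z.
\]
Both $Z$ and $[02]$ are symmetric in $\lambda_r,\lambda_{r+1}$. The terms of (\ref{Psi}) thus cancel in pairs in (\ref{BB}) for $\sigma=0$, and in the contact value of $\Psi$ for $\sigma=1$.

We use these states on an auxiliary ring of length $L$, with the fermions replaced by impenetrable bosons. The Bethe equations are
\begin{eqnarray}
k_lL+\sum_r\theta(k_l-\lambda_r)&=&2\pi I_l,\label{BA1}\\
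\sum_l\theta(\lambda_r-k_l)&=&2\pi J_r+\sigma\sum_s\theta\left(\tfrac12(\lambda_r-\lambda_s)\right),\label{BA2}
\end{eqnarray}
with $I_l=l-(N+1)/2$ and $J_r=r-(M+1)/2$. They make $\Psi$ periodic. Indeed, move the last particle from $z+L$ to $z$, so that it becomes the first. If it is a fermion, (\ref{BA1}) shows that $D_\lambda$ is unchanged. If it is a boson, (\ref{BA1}) shows that the old determinant equals $\prod_lt(\lambda_M-k_l)$ times the new $D_{\lambda_M,\lambda_1,\ldots,\lambda_{M-1}}$. By (\ref{BA2}) this factor is $A(\lambda_M,\lambda_1,\ldots)/A(\lambda_1,\ldots,\lambda_M)$.

\section{Two-component fermions}
\label{Fermi}

Since $E_u\le E_\infty$, one eigenstate of the two-component Fermi gas bounds the energy of every mixture from above. We construct it for $0<2M<N$. The same construction applies to $\sigma=0$, which is needed in the next section.

\emph{Existence of roots.} Take $\lambda_1\le\dots\le\lambda_M$ with $\lambda_{M+1-r}=-\lambda_r$. Equation (\ref{BA1}) determines strictly increasing $k_l$, symmetric about zero, with
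\begin{equation}
|k_l-2\pi I_l/L|\le\pi n_b.
\label{kbound}
\end{equation}
Evaluate the right side of (\ref{BA2}) at $\lambda$ and solve for new values of $\lambda_r$ on the left. The right side is strictly increasing in $r$ and bounded by $2\pi M<\pi N$. The new values are therefore strictly increasing, symmetric and bounded independently of $\lambda$. Brouwer's theorem gives a fixed point, which solves (\ref{BA1}) and (\ref{BA2}).

\emph{The state is nonzero.} Consider the sector with the bosons in the first $M$ places, and a plane wave in which they carry momenta $q_1,\ldots,q_M$ chosen from the $k_l$. Its coefficient is a nonzero multiple of
\[
\sum_RA(\lambda_R)\prod_{r}\prod_{s<r}[a+{\rm i}(q_r-\lambda_{R_s})]\prod_{s>r}[a-{\rm i}(q_r-\lambda_{R_s})].
\]
This polynomial has degree at most $M-1$ in each $q_r$. It is not identically zero, since at $q_r=\lambda_r-{\rm i}a$ the identity permutation alone gives a nonzero term. We can now choose $q_1,q_2,\ldots$ in turn among the $k_l$, keeping them distinct and the polynomial nonzero. Each step excludes at most $2M-2<N$ values. Hence $\Psi\ne0$.

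\emph{The energy.} Define
\begin{equation}
p(Q)=\frac{2Q^3}{3\pi},\qquad
\Delta(Q,\lambda)=\frac1{2\pi}\int_{-Q}^Q(Q^2-k^2)\theta'(k-\lambda)\,dk .
\end{equation}
Integration by parts gives
\begin{eqnarray}
\Delta(Q,\lambda)&=&\Delta(Q)-\frac{\theta(Q)-Q\theta'(Q)}{\pi}\lambda^2+O(\lambda^4),\label{Dexp}\\
\Delta(Q)&=&\frac2\pi\int_0^Qk\,\theta(k)\,dk=\frac2\pi\left[(Q^2+a^2)\arctan\frac Qa-aQ\right].
\end{eqnarray}
We also need
\begin{equation}
{\cal E}(n,n_b)=\max_{Q\ge0}\left[nQ^2-p(Q)-n_b\Delta(Q)\right],
\label{calE}
\end{equation}
whose maximum is attained at $Q+n_b\theta(Q)=\pi n$. In the estimates below $c$ is fixed, $n_b$ is small, and the constants are uniform in $L$ and for $n$ in compact subsets of $(0,\infty)$.

The function $G(\lambda)=L^{-1}\sum_l\theta(\lambda-k_l)$ is odd and increasing. By (\ref{kbound}) and $1/L\le n_b$, it satisfies $G'(\lambda)=\theta(k_F)/\pi+O(|\lambda|+n_b)$. Equation (\ref{BA2}) gives $|G(\lambda_r)|\le2\pi n_b$, so that $\lambda_r=O(n_b)$. The $\sigma$ term in $G(\lambda_r)$ is then $O(n_b^2)$, and for either $\sigma$
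\begin{equation}
\lambda_r=\frac{2\pi^2J_r}{L\theta(k_F)}+O(n_b^2),\qquad
\frac1L\sum_r\lambda_r^2=\frac{\pi^4n_b^3}{3\theta(k_F)^2}+O(n_b^4+L^{-1}).
\end{equation}
Now put $Q=k_N$. The left side of (\ref{BA1}) is a counting function for the $k_l$, so
\[
\sum_l(Q^2-k_l^2)=Lp(Q)+\sum_r\Delta(Q,\lambda_r)+O(1).
\]
Equation (\ref{BA1}) for $l=N$ also gives $Q+n_b\theta(Q)=\pi n+O(n_b^2+L^{-1})$. Using $Q$ in place of the maximizer in (\ref{calE}) thus costs only $O(n_b^4+L^{-1})$. With (\ref{Dexp}) we find, for both values of $\sigma$,
\begin{equation}
\frac1L\sum_lk_l^2={\cal E}(n,n_b)+\frac{\pi^2}3\nu n_b^3+O(n_b^4+L^{-1}),\qquad
\nu=\pi\,\frac{\theta(k_F)-k_F\theta'(k_F)}{\theta(k_F)^2}>0.
\label{BAenergy}
\end{equation}
The coefficient $\nu$ is McGuire's ratio $m/m^*$ of bare to effective impurity mass \cite{McGuire}.

To pass from the ring to the box we use Robinson's device \cite{Robinson}. Take $w$ supported in $[0,L+\sqrt L]$, with $\sum_jw(z+jL)^2=1$ and $|w'|\le CL^{-1/2}$. Multiply the periodic $\Psi$ by $w$ in every coordinate. The norm is unchanged, the interaction energy does not increase, and the kinetic energy increases by $O(N/L)$. Therefore, for every $u$,
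\begin{equation}
e_u\le e_\infty\le{\cal E}+\frac{\pi^2}3\nu n_b^3+O(n_b^4).
\label{upper}
\end{equation}

\section{Bose-Fermi mixture}
\label{Mix}

\subsection{Equal couplings}

For a lower bound at $u=c$ we need to know that the state with $\sigma=0$ is the groundstate on the ring. For $\sigma=0$, equations (\ref{BA1}) and (\ref{BA2}) are the stationarity conditions of a Yang-Yang action \cite{YY}. Its Hessian
\[
L\sum_l(\delta k_l)^2+\sum_{l,r}\theta'(k_l-\lambda_r)(\delta k_l-\delta\lambda_r)^2
\]
is positive definite. The solution is thus unique and continuous in $c$.

Put $s_{lr}={\rm sgn}(I_l-J_r)$ and $k_l^0=(2\pi/L)\,{\rm sgn}(I_l)\max(|I_l|-M/2,0)$. Direct counting gives
\[
Lk_l^0+\pi\sum_rs_{lr}=2\pi I_l,\qquad\sum_ls_{lr}=-2J_r,\qquad s_{lr}k_l^0=|k_l^0|.
\]
Subtracting the first two relations from the Bethe equations and writing $z_{lr}=k_l-\lambda_r$, we obtain
\[
L\sum_l(k_l-k_l^0)^2=-\sum_{l,r}[\theta(z_{lr})-\pi s_{lr}](z_{lr}-k_l^0)
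\le\sum_{l,r}|z_{lr}|\left(\pi-|\theta(z_{lr})|\right)\le cNM.
\]
As $c\to0$ the energy therefore tends to $\sum(k_l^0)^2$, which is the groundstate energy of the ring at $c=0$. By the Perron-Frobenius theorem the groundstate is nondegenerate for all $c\ge0$, and the two lowest levels are continuous in $c$. A continuous eigenvalue that starts as the lowest level must remain so. Since every hard-wall wavefunction is admissible on the ring, (\ref{BAenergy}) gives
\begin{equation}
e_c\ge{\cal E}+\frac{\pi^2}3\nu n_b^3-O(n_b^4).
\label{LYlower}
\end{equation}

\subsection{Unequal couplings}

We now prove (\ref{main}), for any $0\le M\le N$. Let $0<k_1<\dots<k_N$ solve $k_lL+M\theta(k_l)=\pi l$. Set all $\lambda_r=0$ and replace each entry of $D_\lambda$ by its imaginary part. Call the resulting real determinant $\Phi$. The real columns still obey (\ref{key}), so $\Phi$ satisfies the free equation with energy $E=\sum k_l^2$, the condition (\ref{BF}) and the identities (\ref{cusp}) with $d=0$. We shall show that $\Phi$ is positive and satisfies (\ref{BB}) as an inequality.

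\emph{An oscillation bound.} Fix $0<y_1\le\dots\le y_M<L$. Cut $[0,L]$ at each $y_r$ and insert a cell of length $h$. The stretched interval consists of these $M$ cells and of segments of the original interval. On the segment with $r$ cells to its left, define in terms of the original coordinate $z$
\[
f_l=\sin[k_lz+r\theta(k_l)],\qquad g_l=\cos[k_lz+r\theta(k_l)],
\]
and interpolate linearly across each cell. The $f_l$ vanish at both ends of the stretched interval. Place each fermion at its point on a segment and each boson at the midpoint of its cell. If $\xi_1<\dots<\xi_N$ are these positions, then $\Phi=\det f_l(\xi_j)$.

Let $P$ replace a function on each cell by its midpoint value, leaving it unchanged on the segments. Equation (\ref{key}) says that, on the stretched interval,
\begin{equation}
f_l'=k_lPg_l,\qquad g_l'=-k_lPf_l.
\end{equation}
Let $S(F)$ be the number of sign changes of $F$. We claim that every nontrivial real combination $f=\sum_{l\le N}\alpha_lf_l$ satisfies
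\begin{equation}
S(f')\le N.
\label{osc}
\end{equation}
For continuous, piecewise smooth $F\not\equiv0$, Rolle's argument gives $S(F')\ge S(F)-1$, and $S(F')\ge S(F)+1$ if $F$ vanishes at both ends. Also $S(PF)\le S(F)$, since $PF$ samples $F$ in order. With $f^{[m]}=\sum\alpha_lk_l^mf_l$ and $g^{[m]}=\sum\alpha_lk_l^mg_l$, it follows that
\[
S(f')\le S(g^{[1]}),\qquad S(g^{[m]})\le S(f^{[m+1]})+1\le S(g^{[m+2]}).
\]
Let $j$ be the largest index with $\alpha_j\ne0$. As $m\to\infty$, $g^{[m]}/(\alpha_jk_j^m)$ converges to $g_j$ in $C^1$ on each cell and segment. The phase of $g_j$ increases from $0$ to $\pi j$, and by less than $\pi$ across any cell. Hence $g_j$ has exactly $j$ zeros, none at the ends, and at each zero its one-sided derivatives are nonzero and of the same sign. So $S(g^{[m]})=j\le N$ for large $m$, which proves (\ref{osc}).

Since the $k_l$ are distinct, $f$ cannot vanish identically on any piece of a segment of positive length. Consequently $f'$ changes sign at least once between two zeros of $f$ that have such a piece between them. We apply this observation three times.

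\emph{$\Phi$ has no zero inside a sector.} Otherwise some nontrivial $f$ would vanish at all $\xi_j$. These points and the two ends bound $N+1$ intervals, each containing a piece of a segment. This gives $S(f')\ge N+1$, contradicting (\ref{osc}).

\emph{$\Phi$ has the same sign in all sectors.} Take a fermion adjacent to a boson and fix the other $N-1$ particles at distinct points. Regard the determinant, with its columns kept in a fixed order, as a function $f(\xi)$ of this fermion's position. Its zeros at the other particles and at the ends bound $N$ intervals. Suppose that $f$ had the same sign just to the left and just to the right of the boson's cell. On the two intervals adjoining the boson, $f'$ would then take the signs $+,-,+,-$ or their opposites. This gives $S(f')\ge3+(N-2)$, again a contradiction. So $f$ changes sign across the cell, and the interchange of two columns restores the sign of $\Phi$. Such exchanges connect all sectors of $\Omega$. After changing the sign of one row if necessary, $\Phi>0$ inside every sector.

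\emph{The boson-boson contact.} At $y_r=y_{r+1}$, equation (\ref{cusp}) gives
\begin{equation}
\frac c2\Phi-(\partial_{y_{r+1}}-\partial_{y_r})\Phi=\frac c8W,\qquad W=[01]+[12]-[02].
\label{W}
\end{equation}
We claim that $W\ge0$. By continuity we may assume that the other $N-2$ particles are at distinct interior points different from $y_r$. Suppose that $W<0$. Since $[01]+[12]+[02]=4\Phi\ge0$, we then have $[02]>0$.

The two cells are now adjacent. Let $F_0,F_1,F_2$ be the values of a combination $f$ at their three endpoints. Require that $f$ vanish at the other $N-2$ particles and that
\[
F_0-F_1=F_2-F_1=1.
\]
This is a linear system for the $\alpha_l$ with determinant $\pm W\ne0$, so it has a solution. Cramer's identity for $N+1$ vectors in $\mathbb R^N$ gives
\[
[12]F_0-[02]F_1+[01]F_2=0,
\]
and hence $F_0=F_2=-[02]/W>0$.

The prescribed zeros and the two ends bound $N-1$ intervals. On the one containing the two cells, $f$ rises from zero to $F_0$, falls to $F_1$, rises to $F_2$ and falls to zero. There $f'$ changes sign at least three times, so $S(f')\ge3+(N-2)$. This contradicts (\ref{osc}), and thus $W\ge0$. For every $u\ge c/2$ we conclude from (\ref{W}) that
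\begin{equation}
(\partial_{y_{r+1}}-\partial_{y_r})\Phi\le u\Phi\quad\mbox{at }y_{r+1}=y_r.
\label{super}
\end{equation}

\emph{The energy bound.} Let $\psi$ be a real Lipschitz function on $\overline\Omega$ that vanishes at the walls and at $x_i=x_{i+1}$. Such functions form a core for (\ref{form}). For $\varepsilon>0$ put $\phi=\psi^2/(\Phi+\varepsilon)$. Then $|\nabla\psi|^2\ge\nabla\phi\cdot\nabla\Phi$ and $\psi^2\ge\phi\Phi$, so $q(\psi,\psi)\ge q(\phi,\Phi)$.

Integrate by parts in each sector. There is no contribution from the walls or the fermion-fermion faces, because $\phi$ vanishes there. The boson-fermion terms cancel by (\ref{BF}). Using (\ref{super}),
\[
q(\phi,\Phi)=E\int_\Omega\phi\Phi+\sum_r\int_{y_r=y_{r+1}}\phi\left[u\Phi-(\partial_{y_{r+1}}-\partial_{y_r})\Phi\right]
\ge E\int_\Omega\psi^2\frac{\Phi}{\Phi+\varepsilon}.
\]
Letting $\varepsilon\to0$ proves (\ref{main}) for finite $u\ge c/2$. The case $u=\infty$ follows by monotonicity.

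For fixed $M$ and $N/L\to n$, the relation $\pi l/L-k_l=M\theta(k_l)/L$ turns (\ref{main}) into
\begin{equation}
\liminf\left[E_u(N,M,L)-E_u(N,0,L)\right]\ge-M\Delta(k_F).
\end{equation}
Here $-\Delta(k_F)$ is McGuire's energy for replacing one fermion by an impurity \cite{McGuire}. Thus no number of bosonic impurities can lower their energy by binding when $u\ge c/2$.

At finite boson density, $L^{-1}\sum k_l^2$ is a Riemann sum for $\pi^{-1}\int_0^Qk^2[1+n_b\theta'(k)]dk$ with $Q+n_b\theta(Q)=\pi n$. This integral equals ${\cal E}$, so
\begin{equation}
e_u(n,n_b)\ge{\cal E}(n,n_b)\qquad(u\ge c/2,\ 0\le n_b\le n).
\label{lower}
\end{equation}
We combine (\ref{lower}) at $u=c/2$ with (\ref{LYlower}), using concavity in $u$ on $[c/2,c]$ and monotonicity above $c$. Together with (\ref{upper}) this gives, uniformly for $u\ge c/2$,
\begin{equation}
\kappa\frac{\pi^2}3\nu n_b^3-O(n_b^4)\le e_u-{\cal E}\le\frac{\pi^2}3\nu n_b^3+O(n_b^4),\qquad
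\kappa=\min\left(1,\frac{2u}c-1\right).
\label{eos}
\end{equation}

\subsection{Magnetic properties}

At fixed density the groundstate minimizes $e_u+\frac12Hn_b$ over $n_b$. From (\ref{calE}) we have $\partial_{n_b}{\cal E}=-\Delta(Q)$ and $\partial_{n_b}^2{\cal E}=2Q\theta(Q)^2/\{\pi[1+n_b\theta'(Q)]\}$. So ${\cal E}$ is strictly convex in $n_b$, and for $u\ge c/2$
\begin{equation}
e_u=\frac{\pi^2n^3}3-\Delta(k_F)n_b+n\theta(k_F)^2n_b^2+O(n_b^3).
\label{second}
\end{equation}
By (\ref{lower}) and strict convexity, $n_b=0$ is the only minimizer for $H\ge2\Delta(k_F)$. By (\ref{second}) it is not a minimizer for smaller $H$, and the minimizers tend to zero as $H$ rises to this value. The transition is therefore continuous, and for all $u\ge c/2$ it occurs at
\begin{equation}
H_c^M=2\Delta(k_F)=\frac{n^2}\pi\left[(\gamma^2+4\pi^2)\arctan\frac{2\pi}\gamma-2\pi\gamma\right].
\label{Hc}
\end{equation}
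For large $\gamma$ this is $(16E_F/\gamma)[1+O(\gamma^{-2})]$, the value found in Ref.~\cite{GBL} at $u=c$.

The one-sided derivatives of the convex function $e_u$ lie between the slopes of its chords. Taking chords of length $n_b^{3/2}$ in (\ref{second}) gives $H_c^M-H=4n\theta(k_F)^2n_b+O(n_b^{3/2})$ for any minimizer. Hence
\begin{equation}
m^z=\frac n2-\chi_c(H_c^M-H)+O\left((H_c^M-H)^{3/2}\right),\qquad
\chi_c=\frac1{32n\arctan^2(2\pi/\gamma)}.
\label{mz}
\end{equation}
The slope is finite for every finite $\gamma$. It grows as $\gamma^2/(128\pi^2n)$ at strong coupling, because the quadratic term in (\ref{second}) is of order $\gamma^{-2}$. That order is neglected in Ref.~\cite{GBL}, which explains the divergent susceptibility found there. Finite critical susceptibilities at fixed particle number are known for 1D two-component fermions \cite{VMS,Vekua}. For those fermions the Zeeman term is $-\frac12H(N-2M)$, and the case $u=\infty$ gives $H_c^F=H_c^M/2$ with slope $4\chi_c$.

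The square-root law holds instead at fixed fermion chemical potential $\mu_F=k_F^2$, where the boson chemical potential is $\mu_F-H/2$. The groundstate then minimizes $\omega(n_b)+\frac12Hn_b$, with the convex function $\omega(n_b)=\inf_n[e_u(n,n_b)-k_F^2n]$. The function ${\cal E}-k_F^2n$ is convex in $n$ and has the nondegenerate minimum $-p(k_F)-n_b\Delta(k_F)$ at $\pi n=k_F+n_b\theta(k_F)$. By (\ref{upper}) and (\ref{lower}), the minimizing density for $e_u$ is within $O(n_b^{3/2})$ of this point. Equation (\ref{eos}) therefore gives
\begin{equation}
\kappa\frac{\pi^2}3\nu n_b^3-O(n_b^4)\le\omega+p(k_F)+n_b\Delta(k_F)\le\frac{\pi^2}3\nu n_b^3+O(n_b^4).
\end{equation}
The critical field is again $2\Delta(k_F)$. For $u>c/2$, convexity bounds $n_b$ above and below by positive multiples of $(H_c^M-H)^{1/2}$ near the transition. For $u\ge c$ the two cubic coefficients agree, and chords of length $n_b^{3/2}$ give
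\begin{equation}
n_b=\frac1\pi\sqrt{\frac{H_c^M-H}{2\nu}}\;[1+o(1)],\qquad
\nu=\frac\pi2\,\frac{\arctan b-b/(1+b^2)}{\arctan^2b},\quad b=\frac{2k_F}c.
\label{sqrt}
\end{equation}
At strong coupling $\nu\approx2\pi^2/(3\gamma)$, and (\ref{sqrt}) reproduces the amplitude of Ref.~\cite{GBL}.

Finally, the condition $u\ge c/2$ cannot be replaced by $u\ge\beta c$ with any fixed $\beta<1/2$, as the XXZ chain suggests \cite{Hu,Deuretzbacher}. At $u=\beta c$ the pure Bose gas has the Lieb-Liniger energy $e_u(n,n)=\frac13\pi^2n^3[1-4/(\beta\gamma)+O(\gamma^{-2})]$ \cite{LL}. The fully polarized state can be the groundstate only if
\[
H\ge\frac2n\left[e_u(n,0)-e_u(n,n)\right]=\frac{8E_F}{\beta\gamma}\left[1+O(\gamma^{-1})\right].
\]
For large $\gamma$ this exceeds (\ref{Hc}).

\section{Conclusion}
\label{Con}

We have determined the saturation transition of the equal-mass 1D Bose-Fermi mixture for every boson-boson repulsion $u\ge c/2$ and every interaction strength. The critical field (\ref{Hc}) and the slope (\ref{mz}) of the magnetization do not depend on $u$, and the mediated attraction cannot bind the bosons. For $u\ge c$ the cubic term in the energy and the square-root amplitude (\ref{sqrt}) are also independent of $u$. The two integrable models treated in Ref.~\cite{GBL} thus belong to a continuous family with the same behavior at saturation. For equal masses, a test of these formulas does not require tuning the two couplings to equality.

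Three questions remain open. For $c/2<u<c$ we have the square-root exponent, but only bounds on its amplitude. The constant $1/2$ is the best one valid for all $\gamma$, but we have not found the threshold at a given $\gamma$, which weak-coupling estimates place near $u=c^2/(\pi^2n)$ \cite{Das,Huber}. Our method also does not reach the transition to the pure boson phase when $u\ne c$, where even the one-impurity problem has no known exact solution.

\end{document}
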